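# Whispering Galleries and Disorder in Mesoscopic Systems: Logarithmic Damping of Orbital Magnetism

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the zero-field orbital susceptibility of non-interacting electrons in a circular billiard of radius $R$ with a smooth random potential. Such disorder is currently understood to reduce the large response of integrable billiards by a power of the elastic mean free path $l$. We show that in the circle the typical susceptibility decreases more slowly than any power, for every smooth potential. For Gaussian correlations its square and the ensemble average both decay as $[\ln\ln(R/l)/\ln(R/l)]^3$. For remote-donor disorder they decay as $[\ln(R/l)]^{-3}$. We obtain the prefactors and prove that these laws are self-averaging. The results are derived from the Schrödinger operator, through a trace formula with a controlled remainder.

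## I. Introduction

The orbital magnetism of a ballistic microstructure reflects its classical dynamics. In an integrable billiard of size $R$ the periodic orbits form continuous families, and the typical susceptibility exceeds the Landau value by a factor of order $(k_FR)^{3/2}$. The isolated orbits of a chaotic billiard give only $k_FR$ [1,2]. Real samples, such as those of Ref. [3], contain residual disorder, which breaks up the families. One would like to know how much of the enhancement is left.

For smooth disorder the accepted answer is due to Richter, Ullmo and Jalabert [4]. They observed that orbits closer than the correlation length $\xi$ acquire nearly the same random phase. For the shortest flux-enclosing family of a square of side $a$, with orbit length $L\gg l$, they found that the squared typical susceptibility and the ensemble average are reduced by a factor proportional to $(\xi/a)(l/L)^{1/2}$. They concluded that the damping in integrable geometries follows a power law rather than an exponential. Later work treated the crossover to diffusion for white-noise disorder [5]; Ref. [6] reviews the subject. These theories rest on uncontrolled semiclassical approximations. The rigorous results of Ref. [7] concern smooth confining potentials rather than disordered billiards.

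Here we show that integrable magnetism can be much more robust than the power law suggests. The circle has infinitely many families shorter than its perimeter, the whispering-gallery polygons, and temperature does not cut them off [2]. A polygon with $M$ vertices is dephased only by angular harmonics of the potential of order at least $M$, which are extremely weak for large $M$. Each family eventually obeys the power law of Ref. [4]. At any given $l$, however, the polygons with more than a certain number $M_*$ of vertices are still undamped. They carry a fraction of order $M_*^{-3}$ of the clean response, and $M_*$ grows only logarithmically with $R/l$.

Several ingredients have a history. Phase factors averaged over a broken family go back to Ozorio de Almeida and were developed by Creagh [8]. The selection rule for harmonics is familiar from deformed circular billiards [9]. The stability of classical motion near a convex wall is the subject of Refs. [10]. Whispering-gallery states have also been linked to robust persistent currents in Dirac rings [11]. To our knowledge, the damping laws below and the error estimate for the disordered trace formula are new.

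Section II introduces the susceptibilities and the trace formula. Section III analyzes the dephasing of one family. Section IV treats an arbitrary fixed potential, and Sec. V derives the logarithmic laws. The trace formula is proved in the two appendices.

## II. Orbital magnetism in the circular billiard

### A. Thermodynamic quantities

We consider spinless electrons in a disk with Dirichlet walls, in units $\hbar=2m=e/c=k_B=R=1$. In a perpendicular field $B$,
$$H(B)=H-BL_z+\tfrac14B^2r^2,\qquad H=H_0+V,\qquad H_0=-\nabla^2 .$$
The chemical potential is $\mu=k^2$, so that $v_F=2k$. We measure the potential and the temperature by
$$W=\frac{V}{2k},\qquad L_T=\frac{2k}{\pi T}.$$
Let $\Omega(B)=-T\,{\rm Tr}\ln(1+e^{(\mu-H(B))/T})$, and let $f$ be the Fermi function. The susceptibility and the thermal density of states are
$$\chi=-\Omega''(0)/\pi,\qquad d=-{\rm Tr}\,f'(H).$$
The Landau value has modulus $\chi_L=1/12\pi$.

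An overbar denotes the uniform average over $\mu$ in the window $K\le k\le K+\sqrt K$. In this average $V=2KW$ and $T=2K/\pi L_T$ are held fixed. We study
$$\chi^{(t)}=\big(\overline{\chi^2}\big)^{1/2},\qquad \chi^{(c)}=\frac{\overline{\chi d}-\overline\chi\,\overline d}{d_0},\tag{2.1}$$
where $d_0=1/4$ is the Weyl density. The first quantity is the typical susceptibility. The second arises because an average over particle number weights each $\mu$ by $d$. It is the canonical term $\overline{\chi^{(2)}}$, with which Ref. [4] identifies the response of an ensemble of isolated structures.

### B. Trace formula for the susceptibility

A family $(M,N)$, with $1\le N<M$, consists of the regular polygons with $M$ bounces and winding number $N$. We write
$$\theta=\pi N/M,\qquad L=2M\sin\theta,\qquad M_0=M/\gcd(M,N).$$
Thus $L$ is the length and $M_0$ the number of distinct vertices. The families $(M,N)$ and $(M,M-N)$ differ only in orientation.

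The polygon rotated by $\varphi$ acquires the phase $\delta S(\varphi)=-\oint W\,ds$. Define
$$Z_{MN}=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{i\delta S(\varphi)},\qquad A_{MN}=\frac{\sin^{3/2}\theta}{\sqrt M}R_T(L),\qquad R_T(L)=\frac{L/L_T}{\sinh(L/L_T)},$$
and, for $P=0,2$,
$$X_P(k)={\rm Re}\sum_{M\ge2}\sum_{N=1}^{M-1}\cos^P\!\theta\;A_{MN}Z_{MN}\,e^{i(kL+\pi M/2+\pi/4)}.\tag{2.2}$$
For $N\le M/2$ we have $4N\le L\le2\pi N$, and hence
$$A_{MN}\le Ce^{-cN}M^{-2}.\tag{2.3}$$
The series therefore converges absolutely. Here and below, $C$ and $c$ are positive constants that may change from line to line.

Appendices A and B prove the following statement. *There are absolute constants $\gamma\in(0,1/2)$ and $\alpha\in\mathbb N$ such that, with $[W]=(1+\|W\|_{C^\alpha})^\alpha$,*
$$\frac{\chi}{\chi_L}=\frac{12}{\sqrt\pi}\,k^{3/2}\Big(X_2(k)+O(k^{-\gamma}[W])\Big),\qquad d=\frac14+\frac{X_0(k)+O(k^{-\gamma}[W])}{\sqrt{\pi k}}\tag{2.4}$$
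*for large $k$. The estimates are uniform over real $W$ that are smooth on the closed disk, and over $L_T$ in compact subsets of $(0,\infty)$.*

For $W=0$ the first formula reduces to the clean result of Refs. [2,12]. The remainder includes the grazing states, which is essential here because orbits close to the wall will dominate.

## III. Dephasing of a family by smooth disorder

### 1. Disorder models

Let $W=l^{-1/2}W_1$, where $W_1$ is a centered isotropic Gaussian field with correlation function
$$\mathcal C(r)=\int_0^\infty\rho(q)J_0(qr)\,dq,\qquad\int_{-\infty}^{\infty}\mathcal C(|x|)\,dx=1 .$$
With this normalization $l$ is the semiclassical elastic mean free path of Ref. [4]. Brackets $\langle\cdot\rangle$ denote the disorder average. We consider two models:
$$\text{(G)}\quad\mathcal C(r)=\mathcal C(0)\,e^{-r^2/4\xi^2},\qquad\rho\propto qe^{-\xi^2q^2},$$
$$\text{(D)}\quad\mathcal C(r)=\mathcal C(0)\,(1+r^2/4\xi^2)^{-3/2},\qquad\rho\propto qe^{-2\xi q}.$$
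Model (G) has the correlations used in Ref. [4]. Model (D) describes screened donors at a distance $\xi$ from the electron gas. In both, $W_1$ is smooth and all its $C^\alpha$ norms have finite moments.

Expand $W=\sum_pW_p(r)e^{ip\varphi}$. By the addition theorem for Bessel functions, the $W_p$ with $p\geq0$ are independent, and
$$\langle W_p(r)W_p^*(r')\rangle=l^{-1}\int\rho(q)J_p(qr)J_p(qr')\,dq .$$
For $p\ge1$ we put
$$\mathcal C_p(r)=\int_0^\infty\rho\,J_p(qr)^2dq,\qquad b_p=\int_0^p\rho\,J_p(q)^2dq,\qquad\tau_p=\int_p^\infty\rho\,dq .$$
Since $|J_p|\le1$ and $J_p$ increases on $[0,p]$,
$$\mathcal C_p(1)-\tau_p\le b_p\le\mathcal C_p(1),\qquad\max_{r\le1}\mathcal C_p(r)\le b_p+\tau_p .$$

The number $\mathcal C_p(r)$ is the $p$th Fourier coefficient of $\mathcal C(2r\sin\frac\varphi2)$. In model (G) it equals $\mathcal C(0)e^{-x}I_p(x)$, with $x=r^2/2\xi^2$. In model (D) the function at $r=1$ is proportional to $|1-te^{i\varphi}|^{-3}$, with $t=e^{-2\,{\rm arsinh}\,\xi}$. The binomial series then gives $ct^p\le\mathcal C_p(1)\le C\sqrt p\,t^p$. In both models $\tau_p=o(\mathcal C_p(1))$. As $p\to\infty$ we conclude that
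$$\ln b_p\sim\ln(b_p+\tau_p)\sim\begin{cases}-p\ln p&\text{(G)},\\-2p\,{\rm arsinh}\,\xi&\text{(D)}.\end{cases}\tag{3.1}$$

### 2. Angular harmonics of the phase

Summing over the $M$ chords of a polygon removes every harmonic that is not a multiple of $M_0$:
$$\delta S(\varphi)=\sum_{p\in M_0\mathbb Z}\delta S_p\,e^{ip\varphi}.$$
Here $-\delta S_p/L$ is the average of $W_p(r)e^{ipt}$ along the chord $r=\cos\theta/\cos t$, $|t|\le\theta$, for $\theta<\pi/2$. For any potential, the inequality $1-\cos x\le x^2/2$ gives
$$0\le1-|Z|^2\le\sum_{p\ne0}|\delta S_p|^2 .\tag{3.2}$$

Let $v_p=\langle|\delta S_p|^2\rangle$. The Gaussian average is
$$\langle|Z|^2\rangle=\int_0^{2\pi}\frac{d\varphi}{2\pi}\exp\Big[-\sum_{p\ne0}v_p(1-\cos p\varphi)\Big].\tag{3.3}$$
This includes all correlations at bounces and self-crossings. Keeping only $p=\pm M_0$ gives
$$\langle|Z|^2\rangle\le e^{-2v_{M_0}}I_0(2v_{M_0})\le v_{M_0}^{-1/2}.\tag{3.4}$$

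We need two-sided bounds on $v_p$. The Cauchy–Schwarz inequality along the chord shows that $v_p$ is at most $L^2/l$ times the chord average of $\mathcal C_p(r)$. In particular,
$$v_p\le L^2l^{-1}(b_p+\tau_p).\tag{3.5}$$

A lower bound has to exclude cancellations along the chord. For $\theta<\pi/2$ and a positive multiple $p$ of $M_0$,
$$v_p=\frac{L^2}{l}\int\rho\,G_p^2\,dq,\qquad G_p=\frac1{2\sin\theta}\int_{-\theta}^{\theta}U(t)\cos pt\,dt,\qquad U=\frac{r^2J_p(qr)}{\cos\theta}.$$
Since $p\theta\in\pi\mathbb Z$, two integrations by parts yield
$$\int_{-\theta}^{\theta}U\cos pt\,dt=\frac1{p^2}\int_{-\theta}^{\theta}U''(t)\,(\cos p\theta-\cos pt)\,dt .$$
The last bracket has constant sign, and its modulus has integral $2\theta$.

Now let $q\le p$. The function $u(r)=J_p(qr)$ is positive and increasing on $(0,1]$, and Bessel's equation gives
$$(r^2u)''=2u+3ru'+(p^2-q^2r^2)u\ge0 .$$
Also $(r^2u)'\ge2ru$ and $r''(t)\ge r\ge\cos\theta$. Hence $U''\ge2\cos\theta\,J_p(q\cos\theta)$. Because $x^{-p}J_p(x)$ decreases on $(0,p]$, we have $J_p(q\cos\theta)\ge\cos^p\theta\,J_p(q)$. Altogether,
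$$v_p\ge4L^2l^{-1}p^{-4}\cos^{2p+2}\!\theta\;b_p .\tag{3.6}$$
For the diameter orbits, $\theta=\pi/2$, one finds directly that $v_2=L^2l^{-1}\int\rho\,\big(\int_0^1J_2(qr)\,dr\big)^2dq\ge c/l$.

### 3. Damped and undamped families

For a fixed family $v_{M_0}>0$, so Laplace's method applied to Eq. (3.3) gives
$$\langle|Z|^2\rangle\sim M_0\Big(2\pi\sum_{p\ne0}p^2v_p\Big)^{-1/2}\propto l^{1/2}\qquad(l\to0).\tag{3.7}$$
This is the power law of Ref. [4], with its coefficient for arbitrary $\xi$. It is not uniform in the family. By Eq. (3.1), the crossover occurs when $M_0$ reaches
$$M_*=\frac{\ln(1/l)}{\ln\ln(1/l)}\quad\text{(G)},\qquad M_*=\frac{\ln(1/l)}{2\,{\rm arsinh}\,\xi}\quad\text{(D)}.\tag{3.8}$$

Fix $0<\eta<1/2$ and put $N_*=\ln^2M_*$. We claim that for small $l$ every family with $N\le\min(N_*,M/2)$ satisfies
$$\langle|Z|^2\rangle\le l^{\eta/4}\qquad\text{if }M_0\le(1-\eta)M_*,\tag{3.9a}$$
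$$\langle1-|Z|^2\rangle\le l^{\eta/4}\qquad\text{if }M_0\ge(1+\eta)M_*.\tag{3.9b}$$

In the second case, Eqs. (3.1), (3.2) and (3.5) bound the left side by $CN_*^2\,l^{-1}l^{1+\eta+o(1)}$, which suffices.

In the first case Eq. (3.1) gives $b_{M_0}\ge l^{1-\eta+o(1)}$, uniformly in $M_0$. For $\theta<\pi/2$, the factor $M_0^{-4}\cos^{2M_0+2}\theta$ in Eq. (3.6) is $l^{o(1)}$. Indeed, if $M_0\le\sqrt{M_*}$ this follows from $\cos\theta\ge1/M_0$. Otherwise it follows from $M_0\theta^2\le\pi^2N_*^2/\sqrt{M_*}\to0$. Thus $v_{M_0}\ge l^{-\eta/2}$, which also holds for the diameters. Equation (3.4) completes the proof.

## IV. Energy average of the susceptibility for a fixed potential

The lengths of the families with $N<M/2$ are pairwise distinct. To see this, suppose that two of them coincide, so that $\sin\theta/\sin\theta'$ is rational. The algebraic integer $2\sin\theta$ equals $1-e^{2i\theta}$ up to a root of unity. It is therefore a unit unless $M_0$ is a prime power. In that case its valuation above that prime is $1/\phi(M_0)\le1/2$, where $\phi$ is Euler's function [13]. Every valuation of the rational ratio is then an integer of modulus at most $1/2$. The ratio must equal 1, and the two families are the same.

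For fixed $W$, Eq. (2.4) and Parseval's identity now give
$$\lim_{K\to\infty}\frac1{K^3}\Big(\frac{\chi^{(t)}}{\chi_L}\Big)^2=\frac{288}{\pi}\sum_{N<M/2}\cos^4\!\theta\;A_{MN}^2\,|Z_{MN}|^2 .\tag{4.1}$$
Let $\mathcal D(W)$ be the ratio of this expression to its clean value. Together with Eq. (3.3), Eq. (4.1) determines $\langle\mathcal D\rangle$ for all $l$, $\xi$ and $L_T$.

Now take any smooth $W$, random or not, and scale it by $\lambda\ge2$. For every integer $b\ge1$ we have $|\delta S_p|\le C_b\lambda\|W\|_{C^b}|p|^{-b}$ on the families $(M,1)$. By Eq. (3.2), $|Z_{M1}|^2\ge1/2$ once $M\ge C\lambda^{1/b}$. Since $A_{M1}^2\ge cM^{-4}$, we obtain
$$\mathcal D(\lambda W)\ge c(b,W,L_T)\,\lambda^{-3/b}\qquad\text{for every }b.\tag{4.2}$$
If $W$ is real-analytic near the closed disk, its harmonics decay exponentially. The same argument then gives
$$\mathcal D(\lambda W)\ge c(W,L_T)\,(\ln\lambda)^{-3}.\tag{4.3}$$

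For any smooth random field, $\|W\|_{C^b}$ stays below some constant with probability at least $1/2$. The bound (4.2) therefore also holds for the disorder average, with $\lambda=l^{-1/2}$. *No smooth disorder, Gaussian or otherwise, damps the typical susceptibility of the circle by a power of $l$.*

## V. Combined impurity and energy average

### A. The logarithmic law

We return to models (G) and (D), with $\xi$ and $L_T$ fixed. Let
$$K\to\infty,\qquad l\to0,\qquad l\ge K^{-\gamma/\alpha}.\tag{5.1}$$
This includes the case in which $K\to\infty$ is taken first. The transport mean free path is of order $(K\xi)^2l\gg1$, so the motion remains ballistic.

We approximate $X_0$ and $X_2$ in the norm $\|Y\|=\langle\overline{Y^2}\rangle^{1/2}$. Since $\langle[W]^2\rangle^{1/2}\le Cl^{-\alpha/2}$, the remainders in Eq. (2.4) have norm $O(K^{-\gamma/2})$. The same holds for the error made by replacing $k$ with $K$ in $W$, $L_T$ and the prefactors. As $M_*\le C\ln K$, these errors are $o(M_*^{-3/2})$.

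By Eq. (2.3), the terms of Eq. (2.2) with $M>M_*^2$ contribute $O(M_*^{-2})$. Those with $N_*<N\le M/2$, and their reverses, contribute $O(e^{-cN_*})$. By Eq. (3.9a), the remaining terms with $M_0\le(1-\eta)M_*$ have total norm $O(l^{\eta/8})$. All three contributions are $o(M_*^{-3/2})$. We are left with the set
$$\mathcal F=\{(M,N):\ N\le N_*,\ \ M\le M_*^2,\ \ M_0>(1-\eta)M_*\}$$
and its reverses. On $\mathcal F$, replacing $\cos^2\theta$ by 1 costs $O(M_*^{-3})$. Both $X_0$ and $X_2$ are thus within $o(M_*^{-3/2})$ of the same function,
$$Y=2\,{\rm Re}\sum_{\mathcal F}A_{MN}Z_{MN}\,e^{i(kL+\pi M/2+\pi/4)}.$$

On $\mathcal F$ we have $L=2\pi N-o(1)$. At fixed $N$, moreover, $\partial L/\partial M=2(\sin\theta-\theta\cos\theta)\ge cM^{-3}$. The lengths in $\mathcal F$ are therefore separated by at least $cM_*^{-6}$, and for every realization
$$\overline Y=O(K^{-1/2}),\qquad\overline{Y^2}=2\sum_{\mathcal F}A_{MN}^2|Z_{MN}|^2+O(M_*^6K^{-1/2}).\tag{5.2}$$

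It remains to add up the weights. Write $(M,N)=r(M_0,N_0)$, where $r$ is the repetition number. Uniformly on $\mathcal F$,
$$A_{MN}^2\sim\frac{\pi^3N_0^3\,R_T^2(2\pi rN_0)}{r\,M_0^4}.$$
The integers coprime to $N_0$ have density $\phi(N_0)/N_0$. For $x=(1\pm\eta)M_*$, dominated convergence gives
$$\sum_{\mathcal F,\ M_0\ge x}A_{MN}^2\sim\frac{\pi^3\Theta}{3x^3},\qquad\Theta=\sum_{N\ge1}\frac{R_T^2(2\pi N)}{N}\sum_{N_0|N}N_0^3\,\phi(N_0).\tag{5.3}$$

The families with $M_0<(1+\eta)M_*$ consequently have total weight $O(\eta M_*^{-3})$ in Eq. (5.2). For the others, Eq. (3.9b) allows us to replace $|Z|^2$ by 1, with an error whose mean modulus is $o(M_*^{-3})$. We insert this into Eqs. (2.1) and (2.4) and let $\eta\to0$. This proves our main result: *in the limit (5.1),*
$$\boxed{\ \Big(\frac{\chi^{(t)}}{\chi_L}\Big)^2\sim96\pi^2\,\Theta\,\frac{K^3}{M_*^3},\qquad\frac{\chi^{(c)}}{\chi_L}\sim32\pi^2\,\Theta\,\frac{K}{M_*^3}\ }\tag{5.4}$$
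*with $M_*$ given by Eq. (3.8) and $\Theta$ by Eq. (5.3). In each formula the ratio $Q$ of the two sides satisfies $\langle|Q-1|\rangle\to0$.*

Equation (5.4) thus holds for the disorder averages. It also holds for a single realization, with probability tending to one. The clean values are proportional to $K^3$ and $K$ [2], so both damping factors are proportional to $M_*^{-3}$. Even when $l$ decreases as a small power of $K$, the exponents $3/2$ and $1$ of the clean susceptibilities are unchanged.

### B. A bound for arbitrary correlation length

Equation (5.4) is asymptotic at fixed $\xi$. In model (G) there is also a bound valid for all $\xi$ and $l$. The numbers $e^{-x}I_p(x)$ form a probability distribution on $\mathbb Z$, with moment generating function $e^{x(\cosh t-1)}$. Bernstein's inequality gives
$$\sum_{|p|\ge M}e^{-x}I_p(x)\le2\exp\Big(-\frac{M^2}{2x+2M/3}\Big).$$
We use this with $x\le1/2\xi^2$, $\mathcal C(0)=1/(2\sqrt\pi\xi)$ and $L\le2\pi$. Equation (3.2) and the chord bound preceding Eq. (3.5) then show that $\langle|Z_{M1}|^2\rangle\ge1/2$ for all $M\ge M_1$, where
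$$M_1=3+\frac{\sqrt\Lambda}{\xi}+\frac{2\Lambda}3,\qquad\Lambda=\max\Big(0,\ \ln\frac{8\pi^{3/2}}{l\xi}\Big).$$
Hence
$$\langle\mathcal D\rangle\ge c(L_T)\,M_1^{-3}.\tag{5.5}$$
For $\xi\ll1$ and $1\lesssim\Lambda\ll\xi^{-2}$ this floor is of order $\xi^3\Lambda^{-3/2}$. It is almost independent of $l$.

### C. Relation to other theories and to experiment

Equation (3.7) confirms the power law of Ref. [4] family by family. What fails in the circle is the exchange of the limit $l\to0$ with the sum over families. A square has only finitely many families below any given length, so the present mechanism is absent there. We do not contradict the formula of Ref. [4] for that geometry. Rather, the damping law is not fixed by integrability alone.

Two further features of Eq. (5.4) distinguish this regime. The temperature dependence is governed by the perimeter rather than by the shortest flux-enclosing orbit. In addition, the relation $(\chi^{(t)})^2\sim3K^2\chi_L\chi^{(c)}$ contains neither the disorder nor the temperature.

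We make no quantitative claim about existing experiments. The limit (5.1) is approached slowly, and for $\xi\ll R$ the floor (5.5) is small, so the power law may describe a wide intermediate range. The exponent $\gamma/\alpha$ is small and has not been optimized. Wall roughness and interactions are not included.

## VI. Summary

We have proved a trace formula for the susceptibility of a disordered circular billiard and used it to determine the damping of the magnetic response. Smooth disorder dephases the polygons with few vertices but leaves the whispering gallery intact. The resulting suppression is weaker than any power of the mean free path. For the two standard disorder models it is logarithmic and self-averaging. Table I collects the results, with $R$ restored.

**Table I.** Damping as $l/R\to0$. The last two rows also apply to $\chi^{(c)}$, with the prefactors of Eq. (5.4).

| Case | Damping of $(\chi^{(t)})^2$ | Equation |
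|---|---|---|
| One fixed family | $\propto(l/R)^{1/2}$ | (3.7) |
| Any smooth potential | $\ge c_\epsilon(l/R)^\epsilon$ for all $\epsilon>0$ | (4.2) |
| Any analytic potential | $\ge c\,[\ln(R/l)]^{-3}$ | (4.3) |
| Remote donors | $\propto[2\,{\rm arsinh}(\xi/R)/\ln(R/l)]^3$ | (5.4) |
| Gaussian correlations | $\propto[\ln\ln(R/l)/\ln(R/l)]^3$ | (5.4) |

## Appendix A: Reduction of the susceptibility to a trace at the Fermi surface

In both appendices, the exponent $\alpha$ in $[W]$ may be increased finitely many times. Define
$$h=\frac{H-k^2}{2k},\qquad g(x)=-\frac{d}{dx}\frac1{1+e^{\pi L_Tx}}=\int\frac{d\sigma}{2\pi}R_T(\sigma)e^{-i\sigma x},$$
$$\mathcal T_P={\rm Tr}\big[(L_z/k)^Pg(h)\big].$$
Then $d=\mathcal T_0/2k$. Let $E_i$ be the levels of $H$, and let $f[E,E']$ be the divided difference of $f$. Second-order perturbation theory gives
$$\Omega''(0)=\sum_{i,i'}|(L_z)_{ii'}|^2f[E_i,E_{i'}]+\tfrac12{\rm Tr}\,r^2f(H).\tag{A1}$$

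Put $u(E)=(1+|E-\mu|/T)^{-1}$. The operator $H_0$ has $O(T+\sqrt E)$ levels in $[E,E+T]$, and $V$ moves each by at most $\|V\|_\infty$. Therefore
$$\sum_iu(E_i)^2=O(k[W]),\qquad\sum_{E_i<\mu}u(E_i)=O(k\ln k\,[W]).$$

For the first term of Eq. (A1) we use
$$\big|f[E,E']-\tfrac12f'(E)-\tfrac12f'(E')\big|\le CT^{-3}(E-E')^2\big(u(E)^2+u(E')^2\big).$$
This is the trapezoidal rule if $E$ and $E'$ lie on the same side of $\mu$, or within $T$ of each other. Otherwise the left side is $O(1/T)$ and the right side is at least $cC/T$. Since $L_z$ commutes with $H_0$, we have $(E_i-E_{i'})(L_z)_{ii'}={\rm i}\,(\partial_\varphi V)_{ii'}$. The first term of Eq. (A1) is thus ${\rm Tr}\,L_z^2f'(H)$, up to an error $CT^{-3}\|\partial_\varphi V\|_\infty^2\sum_iu(E_i)^2=O([W])$.

For the second term, let $\tilde u=u$ below $\mu$ and $\tilde u=u^2$ above it. Then $|f[E,E']|\le C(\tilde u(E)+\tilde u(E'))/T$. Differentiating along $H_0+tV$ and using the Cauchy–Schwarz inequality, we find that $V$ changes ${\rm Tr}\,r^2f(H)$ by $O(k\ln k\,[W])$.

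In a clean state with angular momentum $m$ and energy $j^2$, the mean of $r^2$ is $\frac13+\frac{2(m^2-1)}{3j^2}$ [14]. By Eq. (B2) below, the number of such states with $j\le x$ is $S_m(x)/\pi+O(1)$. Partial summation gives
$${\rm Tr}\,r^2f(H_0)=\frac1\pi\int_0^kj\,dj\int_0^\pi\sin^2\theta\,\frac{1+2\cos^2\theta}3\,d\theta+O(k)=\frac{k^2}8+O(k).$$
Altogether,
$$\Omega''(0)=-\frac k2\,\mathcal T_2+\frac{k^2}{16}+O(k\ln k\,[W]).\tag{A2}$$

## Appendix B: Proof of the trace formula

We prove that
$$\mathcal T_P=\mathcal T_P^0+2\sqrt{k/\pi}\;X_P(k)+O(k^{1/2-\gamma}[W]),\qquad\mathcal T_0^0=\frac k2,\quad\mathcal T_2^0=\frac k8 .\tag{B1}$$
With Eq. (A2), this gives Eq. (2.4). The two Poisson summations follow the clean calculation of Ref. [12]. Throughout, $\delta=k^{-1/5}$ and $\Delta=k^{1/5}$.

### 1. Clean levels and matrix elements

Label the clean states by integers $(m,n)$ with $n\ge1$ and $n+m\ge1$. For $m\ge0$ let $j_{mn}$ be the $n$th positive zero of $J_m$. For $m<0$ let it be the $(n+m)$th positive zero of $J_{|m|}$. The normalized eigenfunctions $\psi_{mn}$ are fixed by $\partial_r\psi_{mn}=\pi^{-1/2}j_{mn}e^{im\varphi}$ at $r=1$. We put $e_{mn}=(j_{mn}^2-k^2)/2k$.

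Let $S_m(x)=\sqrt{x^2-m^2}-m\arccos(m/x)$. Theorem 1.4 of Ref. [15] implies that, for every $j=j_{mn}$,
$$0<S_m(j)-\pi(n-\tfrac14)<\frac{5j^2}{24(j^2-m^2)^{3/2}}.\tag{B2}$$
We also use the facts that consecutive zeros of $J_m$ differ by more than 3 and that zeros of adjacent orders interlace [14].

Let $z=x+iy$, and let $\psi,\psi'$ be eigenfunctions with parameters $(m,j)$ and $(m',j')$. The function $\zeta=(\partial_x+i\partial_y)\psi$ solves the same Helmholtz equation as $\psi$, with boundary value $e^{i\varphi}\partial_r\psi$. From $H_0(z\psi)=j^2z\psi-2\zeta$ and Green's identity,
$$(j'^2-j^2)(\psi',z\psi)=-2(\psi',\zeta),\qquad(j'^2-j^2)(\psi',\zeta)=-2jj'\delta_{m',m+1}.$$
Hence
$$(\psi',z\psi)=\delta_{m',m+1}\Big[\frac1{(j'-j)^2}-\frac1{(j'+j)^2}\Big].\tag{B3}$$

### 2. Survival amplitude of a regular state

Call $(m,n)$ *regular* if $m=k\cos\theta$ with $s=\sin\theta\ge\delta$, and $|j_{mn}-k|\le\Delta$. By reflection we may assume $m\ge0$. Put
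$$\varepsilon=\frac{\Delta}{ks^3}\le k^{-1/5},\qquad\omega=\frac{(\theta,\pi)}s,\qquad Q_0=\frac c\varepsilon,$$
with $c$ small. A subscript $\kappa\in\mathbb Z^2$ refers to the state $(m,n)+\kappa$.

Define $\tilde j(m,n)$ for real arguments by $S_m(\tilde j)=\pi(n-\frac14)$, and let $\cos\vartheta=m/\tilde j$. Then $\nabla\tilde j=(\vartheta,\pi)/\sin\vartheta$, and the second derivatives of $\tilde j$ are $O(1/\tilde j\sin^4\vartheta)$. Since $n\asymp ks^3\gg Q_0$, we have $\tilde j\asymp k$ and $\sin\vartheta\asymp s$ throughout $|\kappa|\le Q_0$.

At $\kappa=0$ we have $\vartheta-\theta=O(\Delta/ks)$, so that $\nabla\tilde j=\omega+O(\varepsilon)$. By Eq. (B2), $j-\tilde j=O(1/ks^4)=O(\varepsilon)$. For $|\kappa|,|\kappa'|\le Q_0$ it follows that
$$j_{\kappa'}-j_\kappa=\omega\cdot(\kappa'-\kappa)+O\big(\varepsilon(1+|\kappa'-\kappa|)(1+|\kappa|+|\kappa'|)\big),\tag{B4}$$
$$e_\kappa-e_0=\omega\cdot\kappa+O\big(\varepsilon(1+|\kappa|^2)\big).\tag{B5}$$

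On the torus with angles $\beta=(\beta_1,\beta_2)$ and normalized measure, define
$$z_{\rm cl}(\beta)=e^{i\beta_1}\sum_{\nu\in\mathbb Z}\frac{s^2e^{i\nu\beta_2}}{(\theta+\pi\nu)^2}=e^{i(\beta_1-2\theta t)}\big(1-t+te^{2i\theta}\big),\qquad t=\frac{\beta_2}{2\pi}\in[0,1].$$
The equality is checked by computing Fourier coefficients. The second form shows that $\sigma\mapsto z_{\rm cl}(\beta+\sigma\omega)$ is a unit-speed billiard trajectory whose chords subtend the angle $2\theta$. It also shows that $z_{\rm cl}$ is Lipschitz, uniformly in $\theta$.

Let $\mathcal J$ send $e^{i\kappa\cdot\beta}$ to $\psi_\kappa$ if $|\kappa|\le Q_0$, and to zero otherwise. With $\|\cdot\|_1$ and $\|\cdot\|_2$ the Sobolev norms on the torus, we claim that
$$\|(z\mathcal J-\mathcal Jz_{\rm cl})w\|\le C\varepsilon\ln k\,\|w\|_1 .\tag{B6}$$
There are three contributions.

- The modes of $w$ with $|\kappa|>Q_0/2$ have total norm $O(\varepsilon\|w\|_1)$, and both operators have norm at most 1.
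- Let $|\kappa|\le Q_0/2$ and $\kappa'=\kappa+(1,\nu)$ with $|\kappa'|\le Q_0$. Since $|\omega\cdot(1,\nu)|\ge(1+|\nu|)/2$, Eqs. (B3) and (B4) show that the two matrix elements differ by at most $C\varepsilon(1+|\kappa|)/(1+|\nu|)$. Young's inequality gives $O(\varepsilon\ln k\,\|w\|_1)$.
- If instead $|\kappa'|>Q_0$, then $|\nu|\ge Q_0/3$. By interlacing, Eq. (B3) is $O(\nu^{-2})$. These terms give $O(\varepsilon\|w\|)$.

The estimate (B6) holds for $\bar z$ in the same way. Extend $W$ smoothly to a compactly supported function and write it as a Fourier integral. With $\mathbf x_{\rm cl}=({\rm Re}\,z_{\rm cl},{\rm Im}\,z_{\rm cl})$,
$$e^{i\mathbf q\cdot\mathbf x}\mathcal J-\mathcal Je^{i\mathbf q\cdot\mathbf x_{\rm cl}}=i\int_0^1e^{it\mathbf q\cdot\mathbf x}\,\mathbf q\cdot(\mathbf x\mathcal J-\mathcal J\mathbf x_{\rm cl})\,e^{i(1-t)\mathbf q\cdot\mathbf x_{\rm cl}}\,dt .$$
The last factor multiplies $\|w\|_1$ by at most $C(1+|\mathbf q|)$. So Eq. (B6) extends to $W$ and $W_{\rm cl}=W\circ z_{\rm cl}$, with an extra factor $[W]$. Put $h_{\rm cl}=-i\omega\cdot\nabla+W_{\rm cl}$. Using Eq. (B5), we get
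$$\|((h-e_0)\mathcal J-\mathcal Jh_{\rm cl})w\|\le C\varepsilon\ln k\,[W]\,\|w\|_2 .\tag{B7}$$

We apply this to
$$w_\sigma=e^{-i\sigma h_{\rm cl}}1=\exp\Big[-i\int_0^\sigma W_{\rm cl}(\beta-\sigma'\omega)\,d\sigma'\Big].$$
The second derivatives of $W_{\rm cl}$ are bounded functions plus a bounded multiple of a periodic delta function at $\beta_2=0$. Integrating that delta function along the flow gives at most $(s/\pi)(1+|\sigma|/2s)$. Hence $\|w_\sigma\|_2\le C(1+|\sigma|)^2[W]$.

Duhamel's formula and Eq. (B7) now give
$$(\psi_0,e^{-i\sigma(h-e_0)}\psi_0)=D(\theta,\sigma)+O\big(\varepsilon\ln k\,(1+|\sigma|)^3[W]\big).$$
Here $D(\theta,\sigma)=(1,w_\sigma)$ is the mean of $\exp(-i\int W\,ds)$ over the trajectories of length $\sigma$ on the torus. Integrating against $R_T$ yields
$$(\psi_{mn},g(h)\psi_{mn})=\Phi(\theta,e_{mn})+O(\varepsilon\ln k\,[W]),\tag{B8}$$
$$\Phi(\theta,x)=(1,g(x+h_{\rm cl})1)=\int\frac{d\sigma}{2\pi}R_T(\sigma)D(\theta,\sigma)e^{-i\sigma x}.$$

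### 3. Sum over the radial quantum number

For any clean state $\psi$ with parameters $j$ and $e$,
$$(h-e)^2\psi=W^2\psi-(2\nabla W\cdot\nabla\psi+\psi\nabla^2W)/2k .$$
Since $g(e+y)\le C(1+y^4)(1+|e|)^{-4}$, the spectral theorem gives
$$0\le(\psi,g(h)\psi)\le C[W]\,(1+j/k)^2(1+|e|)^{-4}.\tag{B9}$$
Likewise $\|h_{\rm cl}^21\|\le[W]$, so that $|\Phi|+|\partial_x\Phi|\le C[W](1+|x|)^{-4}$. We now split the sum $\mathcal T_P=\sum_{mn}(m/k)^P(\psi_{mn},g(h)\psi_{mn})$ into three parts.

*Distant states,* $|j-k|>\Delta$. By Eq. (B9), each term is $O([W]|j-k|^{-4})$. There are $O(j)$ states per unit interval of $j$. The total is $O(k\Delta^{-3}[W])$.

*Grazing states,* $|j-k|\le\Delta$ and $|m|>k\sqrt{1-\delta^2}$. Take $m>0$. Equation (B2) gives $n\le Ck\delta^3$. Comparison of the radial operators gives $j_{m+1,n}^2-j_{mn}^2\ge2m+1$, so the $e_{mn}$ at fixed $n$ are at least $1/2$ apart. By Eq. (B9), the total is $O(k\delta^3[W])$.

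*Regular states.* There are $O(\Delta s)$ of them for each $m$. The errors in Eq. (B8) add up to $O(\Delta^2\ln^2k\,[W])$. Put
$$x_{mn}=\frac{\pi(n-\frac14)-S_m(k)}{s}.$$
Taylor's formula and Eq. (B2) show that $e_{mn}-x_{mn}$ is $O((1+x_{mn}^2)/ks^4)$ and also $O(1)$. Replacing $e_{mn}$ by $x_{mn}$ in $\Phi$ therefore costs $C[W]\sum_m1/ks^4=O(\delta^{-2}[W])$. Extending the sum to all $n\in\mathbb Z$ costs $O(k\Delta^{-3}[W])$.

All these errors are $O(k^{2/5}\ln^2k\,[W])$. Poisson summation over $n$ gives
$$\mathcal T_P=\sum_{M\in\mathbb Z}i^M\sum_{m:\,s\ge\delta}F_M(\theta)\,e^{2iMS_m(k)}+O(k^{2/5}\ln^2k\,[W]),\tag{B10}$$
$$F_M(\theta)=\pi^{-1}\cos^P\!\theta\,\sin\theta\;R_T(2M\sin\theta)\,D(\theta,2M\sin\theta).$$
The term $M=0$ equals $\mathcal T_P^0+O(k\delta^3)$. The terms $\pm M$ are complex conjugates.

### 4. Sum over angular momenta

For $M\ge1$, a path of length $2M\sin\theta$ runs from a fraction $t$ of one chord to the same fraction of the $M$th following chord. Its points have the form $e^{i(\varphi+2\nu\theta)}(1-t'+t'e^{2i\theta})$, with $0\le\nu\le M$. Thus $D(\theta,2M\sin\theta)$ is smooth on $[0,\pi]$. Its first derivative is $O(M(1+M\sin\theta)[W])$, and its higher derivatives are bounded polynomially in $M$ and the norms of $W$. At $\theta=\pi N/M$ it equals $Z_{MN}$.

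Consider a dyadic block $\tau\le\sin\theta\le2\tau$, on one side of $\pi/2$. It contains $O(k\tau^2)$ values of $m$. On it, $F_M$ has supremum and total variation $O(\tau e^{-cM\tau}[W])$. The phase $2MS_m(k)$ has second derivative $2M/k\sin\theta$ with respect to $m$.

Van der Corput's estimate [16] bounds an exponential sum over an interval of length $\ell\geq1$, with second derivative of order $\lambda_2$, by $C(\ell\lambda_2^{1/2}+\lambda_2^{-1/2})$. By partial summation, the block contributes
$$O\big(\sqrt k\;\tau^{3/2}M^{-1/2}e^{-cM\tau}[W]\big).\tag{B11}$$
The sum over blocks is $O(\sqrt k\,M^{-2}[W])$.

Let $0<\gamma<1/10$. We discard the terms $M>k^\gamma$ in both Eq. (B10) and Eq. (2.2). In the remaining terms we insert a smooth cutoff that vanishes for $\sin\theta\le k^{-2\gamma}$ and equals 1 for $\sin\theta\ge2k^{-2\gamma}$. By Eqs. (B11) and (2.3), the total error is $O(k^{1/2-\gamma}[W])$.

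Poisson summation over $m=k\cos\theta$ now produces, for each $N\in\mathbb Z$, the integral of $k\sin\theta\,F_M$ times the cutoff against $e^{ik\Psi}$, where
$$\Psi=2M\sin\theta-2(M\theta-\pi N)\cos\theta,\qquad\Psi'=2(M\theta-\pi N)\sin\theta .$$
The stationary points are $\theta=\pi N/M$ with $1\le N<M$. There the cutoff equals 1 and $\Psi=\Psi''=L\geq4$.

On the support, $|\Psi'|\ge2k^{-2\gamma}|M\theta-\pi N|$. The finitely many amplitude derivatives needed are $O(k^{C\gamma}[W])$, with $C$ absolute. Stationary phase, and integration by parts away from the stationary points [17], give for each $M$
$$\sqrt{\frac k\pi}\sum_{N=1}^{M-1}\cos^P\!\theta\;A_{MN}Z_{MN}\,e^{i(kL+\pi/4)}+O(k^{-1/2+C\gamma}[W]).$$
We multiply by $i^M$, sum over $M\le k^\gamma$ and add the complex conjugate. Choosing $\gamma$ so that $(C+2)\gamma\le1$ yields Eq. (B1).
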